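\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ab}{\bar{\mathbb{A}}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\TC}{TC}
\DeclareMathOperator{\TR}{TR}
\DeclareMathOperator{\TP}{TP}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\can}{can}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title[Bi-relative $K$-theory at a finite level]{Bi-relative algebraic
$K$-theory and\\ topological cyclic homology of finite level}
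\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section*{Introduction}

The failure of excision in algebraic $K$-theory can be computed by
trace methods. This is due to Corti\~{n}as~\cite{cortinas} rationally
and to Geisser and Hesselholt~\cite{gh} with finite coefficients. The
latter theorem identifies a bi-relative $K$-group with a pro-abelian
group, the tower of bi-relative groups $\TC^n$, but it does not say how
far up the tower one has to go. In this paper, we show that the
$K$-group in degree $q$ with $\Z/p^v$-coefficients is a natural direct
summand of a single level of the tower, and we identify the summand. For
$p$ odd and $q \geqslant 1$, the level
$$n = v + \lceil \log_p(q/2+1) \rceil$$
suffices, and we prove that, for almost all $q$, no lower level does.

By a \emph{triple} $(A,B,I)$ we mean a map $f \colon A \to B$ of unital
associative rings and a two-sided ideal $I \subset A$ which $f$ carries
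isomorphically onto a two-sided ideal of $B$. The bi-relative term of a
functor from rings to spectra is the total fiber of its value on the
square formed by $A$, $B$, $A/I$, and $B/I$. The spectrum $\TC^n$ is the
fiber of $R - F \colon \TR^n \to \TR^{n-1}$, the structure maps
$\TC^{n+1} \to \TC^n$ are induced by $R$, and $\TC$ is the limit. The main
theorem of~\cite{gh} states that the cyclotomic trace maps
\begin{equation}\tag{$*$}
K_q(A,B,I,\Z/p^v) \to \TC_q^n(A,B,I;p,\Z/p^v)
\end{equation}
form an isomorphism of pro-abelian groups. This means that $(*)$ is
injective for large $n$, and that, for every $n$, its image is the image
of $\TC_q^m$ for large $m$.

Dundas and Kittang~\cite{dk1,dk2} and Land and Tamme~\cite{lt} have
extended the resulting comparison of $K$ with the limit $\TC$ to ring
spectra and to integral coefficients. Concerning the tower itself,
Clausen, Mathew, and Morrow~\cite[Sect.~2.3]{cmm} have shown that, modulo
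$p$ and in a bounded range of degrees, it is pro-constant, uniformly for
all connective cyclotomic spectra. It follows that $n$ and $m$ above can
be chosen independently of the triple. Their proof of uniformity is by
contradiction and supplies no values. Our main result is the following
effective form of the theorem of Geisser and Hesselholt. We put
$\bar{v} = v$, if $p$ is odd, and $\bar{v} = v+3$, if $p = 2$.

\begin{introthm}\label{main}Let $(A,B,I)$ be a triple, let $p$ be a
prime, and let $v$ be a positive integer. If $n > \bar{v}$ and
$q \leqslant 2p^{n-\bar{v}} - 2$, then the map $(*)$ is a naturally split
injection, and its image is equal to the image of
$$R^{\bar{v}} \colon \TC_q^{n+\bar{v}}(A,B,I;p,\Z/p^v) \to
\TC_q^n(A,B,I;p,\Z/p^v).$$
If $A$ is an $\Fp$-algebra, then the same holds with $v$ in place of
$\bar{v}$, for all $n > v$ and all integers $q$.
\end{introthm}

For example, the bi-relative $K$-groups of $\Fp$-algebras with
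$\Z/p$-coefficients are, in every degree, the image of $\TC^3$ in $\TC^2$.
In general, there are the following lower bounds.

\begin{introthm}\label{sharp}Let $p$ be a prime, and let $v$ and $n$ be
positive integers.

(i) If $q \geqslant 0$ and $n \leqslant m < n+v$, then there is a triple
for which the image of $(*)$ is strictly smaller than the image of
$R^{m-n}$.

(ii) If $n \geqslant v$ and
$q \geqslant 4(p + p^2 + \dots + p^{n-v}) + 3$, then there is a triple for
which $(*)$ is not injective.

(iii) There is a constant $c = c(p,v)$ such that, for large $n$, the
conclusion of (ii) holds for all $q \geqslant 2p^{n-v}(1 + c\log n/n)$.
\end{introthm}

Suppose that $p$ is odd. Then the exponent of $R$ in Thm.~\ref{main} is
optimal, and so is the leading term $2p^{n-v}$ of the range, coefficient
included. Moreover, for every $q \geqslant 3$, the least level at which
$(*)$ is injective for all triples is $v + \lceil \log_p(q/2+1) \rceil$ or
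one less, and, for fixed $v$, the degrees where it is one less have
density zero. We do not decide between the two values in every degree.
For $p = 2$, our results determine the least level and the least exponent
only up to an absolute additive constant.

The corresponding question for rings in place of triples has a complete
answer at odd primes. The range turns out to be two degrees shorter than
the one in Thm.~\ref{main}.

\begin{introthm}\label{rings}Let $p$ be an odd prime, and let
$q \geqslant 0$, $v \geqslant 1$, and $m \geqslant n \geqslant 1$ be
integers. The canonical map from $\TC_q(A;p,\Z/p^v)$ to the image of
$$R^{m-n} \colon \TC_q^m(A;p,\Z/p^v) \to \TC_q^n(A;p,\Z/p^v)$$
is an isomorphism for every unital associative ring $A$ if and only if
$$m \geqslant n + v \quad\text{and}\quad q \leqslant 2p^{n-v} - 4.$$
\end{introthm}

We outline the proofs. We take from~\cite{gh} the equivalence of
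bi-relative $K$ and $\TC$ modulo $p^v$, and we study the fiber $E^n$ of
$\TC \to \TC^n$. In Sect.~\ref{tcsection}, we use a formula of Nikolaus
and Scholze~\cite{ns} to write $E^{r+1}$ as the topological cyclic
homology of a twist $X_r$ of the given cyclotomic spectrum by a
representation sphere. Over the integers and modulo an odd prime $p$, the
transition map $X_r \to X_{r-1}$ factors equivariantly through a
$(2p^r-2)$-connective spectrum. The main point is that the Frobenius of
$X_r$ itself factors through the transition map, and that, for this
reason, \emph{every} equivariant factorization of the transition map is a
factorization of cyclotomic spectra. In Sect.~\ref{examplesection}, we
construct non-zero classes that vanish in $\TC^n$, using the description
by Bhatt and Scholze~\cite{bs} of the prismatic cohomology of a truncated
polynomial algebra in all $p$-power roots of a variable. The three
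theorems are deduced in Sect.~\ref{proofsection}.

We work with $\infty$-categories, and topological Hochschild homology and
the spectra derived from it are implicitly $p$-completed. We write $\T$
for the circle group, $T(A)$ for the topological Hochschild spectrum of
$A$, and $X/p^v$ for $X \otimes \Sph/p^v$. An equivariant map is a map of
spectra with $\T$-action. A spectrum is $k$-connective if its homotopy
groups vanish below degree $k$. The notation $x \doteq y$ means that $x$
is a unit multiple of $y$.

\section{Topological cyclic homology}\label{tcsection}

Following~\cite{ns}, we regard a bounded below $p$-complete cyclotomic
spectrum as a spectrum $X$ with $\T$-action together with an equivariant
map $\varphi \colon X \to X^{tC_p}$, the Frobenius, where $\T/C_p$ is
identified with $\T$. We let $E^n(X)$ be the fiber of
$\TC(X) \to \TC^n(X)$. Let $\mathcal{M}$ be the $\infty$-category of
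connective $T(\Z)$-modules in cyclotomic spectra. We call an object of
$\mathcal{M}$ \emph{nil} if it is a finite extension of objects of
$\mathcal{M}$, each of which either is $2$-connective or has equivariantly
null Frobenius. In this section we prove the following result.

\begin{thm}\label{tower}Let $r$ and $v$ be positive integers, and let
$b = 2p^r - 3$. The composite
$$E^{r+\bar{v}}(X)/p^v \to E^r(X)/p^v \to \tau_{<b}(E^r(X)/p^v)$$
is null, naturally in $X \in \mathcal{M}$. For nil objects, the same holds
with $b = 2p^r - 1$. For connective cyclotomic $T(\Fp)$-modules, it holds
with $b = \infty$ and with $v$ in place of $\bar{v}$.
\end{thm}

We recall from~\cite[Lemma~II.4.2, Thm.~II.4.10]{ns} that $\TC(X)$ is the
fiber of
$$\can - \varphi \colon X^{h\T} \to (X^{tC_p})^{h\T} \simeq X^{t\T}.$$
If $X$ is $k$-connective, then $\TC(X)$ is
$(k-1)$-connective~\cite[Sect.~2.1]{cmm}. If, in addition, the Frobenius is
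null, then $\TC(X) \simeq \Sigma X_{h\T}$ is $(k+1)$-connective.

Let $U_r = \T/C_{p^r}$, for $r \geqslant 0$, and let $U_{-1} = \emptyset$.
We define $L_r$ to be the fiber of the map $\Sph \to \Sph^{U_r}$. For
$r \geqslant 0$, it is the dual of the sphere of the representation
$\mathbb{C}(p^r)$, and hence it is invertible with underlying spectrum
$\Sigma^{-2}\Sph$. The maps $U_{r-1} \to U_r$ induce maps
$c_r \colon L_r \to L_{r-1}$ over $\Sph$. We put $X_r = X \otimes L_r$. The
group $C_p$ acts freely on $U_0$ and trivially on the other $U_r$, and
the fixed set, as a space with an action of $\T/C_p \cong \T$, is
$U_{r-1}$. Restriction to the fixed set therefore gives equivalences of
towers
$$(X^{U_r})^{tC_p} \simeq (X^{tC_p})^{U_{r-1}}, \qquad
X_r^{tC_p} \simeq X^{tC_p} \otimes L_{r-1} \qquad (r \geqslant 0),$$
and $\varphi \otimes L_{r-1}$ becomes a map of towers
$\psi_r \colon X_{r-1} \to X_r^{tC_p}$. Thus the spectra $X_r$ with
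Frobenius $\psi_rc_r$ form a tower of cyclotomic spectra over $X$.

\begin{lem}\label{fiber}There is a natural equivalence
$E^{r+1}(X) \simeq \TC(X_r)$, $r \geqslant 0$, of towers over $\TC(X)$.
\end{lem}

\begin{proof}We recall the proof of~\cite[Thm.~II.4.10]{ns}.
By~\cite[Cor.~II.4.7]{ns}, the spectrum $\TR^{r+1}(X)$ is the fiber of the
map
$$\prod_{0 \leqslant k \leqslant r} X^{hC_{p^k}} \to
\prod_{1 \leqslant k \leqslant r} (X^{tC_p})^{hC_{p^{k-1}}}$$
with components $\can(x_k) - \varphi(x_{k-1})$. On both products, $R$
omits the last factor, while $F$ omits the first factor and applies to
the others the restriction $\res$ to the subgroup of index $p$. The fiber
of $R - F$ on either product is its last factor. This gives a fiber
sequence
$$\TC^{r+1}(X) \to X^{hC_{p^r}} \xrightarrow{\can - \varphi \circ \res}
(X^{tC_p})^{hC_{p^{r-1}}},$$
where the last term is zero for $r = 0$. The maps
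$\TC^{r+1}(X) \to \TC^r(X)$ induced by $R$ and $F$ are naturally
homotopic, and the latter is given by $\res$. The formula for $\TC(X)$
above is the limit of these sequences. Hence, the tower $\TC^{r+1}(X)$
under $\TC(X)$ is obtained by applying $\TC$ to the tower $X^{U_r}$ under
$X$, with Frobenius
$X^{U_r} \to X^{U_{r-1}} \to (X^{tC_p})^{U_{r-1}}$. The fiber of
$X \to X^{U_r}$ is $X_r$.
\end{proof}

\begin{lem}\label{factor}Let $r \geqslant 1$, and let
$X_r \xrightarrow{\alpha} Y \xrightarrow{\beta} X_{r-1}$ be an equivariant
factorization of $c_r$ with $Y$ bounded below and $p$-complete. Give $Y$
the Frobenius $\alpha^{tC_p}\psi_r\beta$. Then $E^{r+1}(X) \to E^r(X)$
factors through $\TC(Y)$, naturally in $X$ and in the factorization.
\end{lem}

\begin{proof}The rule
$(Y,\alpha,\beta) \mapsto (Y,\alpha^{tC_p}\psi_r\beta)$ is a functor from
factorizations of $c_r$ to cyclotomic spectra. It takes the map from the
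initial to the final factorization to the map
$$(X_r,\psi_rc_r) \to (X_{r-1},c_r^{tC_p}\psi_r)$$
given by $c_r$ and the identity homotopy of $c_r^{tC_p}\psi_rc_r$. This
map therefore factors through $Y$. The structure map of the tower is
given by $c_r$ and the homotopy $hc_r$, where
$h \colon c_r^{tC_p}\psi_r \simeq \psi_{r-1}c_{r-1}$ is the homotopy that
belongs to the map of towers $\psi$. So it is the displayed map followed
by the equivalence $(\operatorname{id},h)$. Now apply Lemma~\ref{fiber}.
\end{proof}

To find a factorization, we first evaluate $c_r$ over the perfectoid ring
$\cO = \Z_p[\zeta_{p^\infty}]^{\wedge}_p$. Let $\A = W(\cO^{\flat})$, let
$\varepsilon \in \A$ be the Teichm\"uller representative of
$(1,\zeta_p,\zeta_{p^2},\dots)$, and put
$$\mu = \varepsilon - 1, \quad \mu_k = \varphi^{-k}(\mu), \quad
\xi = \mu/\mu_1, \quad
d_r = \varphi(\xi) \cdots \varphi^r(\xi) = (\varepsilon^{p^r}-1)/\mu.$$
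The ring $\A$ is a local domain, $\A/p$ is a valuation ring of rank one,
and the augmentation $\A \to W(\Fp) = \Z_p$ commutes with $\varphi$ and
takes $\mu_k$ to $0$ and $\xi$ to $p$. By Bhatt, Morrow, and
Scholze~\cite[Thm.~6.1, Props.~6.2, 6.3]{bms}, we have
$$T_*(\cO) = \cO[u], \quad \TC_*^-(\cO) = \A[u,t]/(ut-\xi), \quad
\TP_*(\cO) = \A[t^{\pm1}],$$
where $\TC^- = T^{h\T}$ and $\TP = T^{t\T}$, where $u$ and $t$ have degrees
$2$ and $-2$, and where $\can(t) = t$ and
$\varphi(t) \doteq \varphi(\xi)t$. Since $T(\cO)$ is even,
$\pi_*(T(\cO) \otimes L_r)^{h\T}$ is free over $\TC_*^-(\cO)$ on a Thom
class $\theta_r$ of degree $-2$, and this class defines an equivariant
equivalence of modules $\Sigma^{-2}T(\cO) \simeq T(\cO) \otimes L_r$. The
following formula for the Euler class is known; compare
\cite[Sect.~6]{bms}.

\begin{lem}\label{euler}The Thom classes can be chosen such that
$L_r \to \Sph$ takes $\theta_r$ to $d_rt$, for $r \geqslant 0$. Then
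$c_r(\theta_r) = \varphi^r(\xi)\theta_{r-1}$, for $r \geqslant 1$.
\end{lem}

\begin{proof}Let $e_r \in \A t$ be the image of $\theta_r$. The cofiber of
$(T(\cO) \otimes L_0)^{h\T} \to \TC^-(\cO)$ is the connective spectrum
$T(\cO)$, so $e_0 \doteq t$. For $r \geqslant 1$, both $\can(\theta_r)$ and
$\psi_r(\theta_{r-1})$ generate the free $\TP_*(\cO)$-module
$\pi_*(T(\cO)^{tC_p} \otimes L_{r-1})^{h\T}$; the second does so because it
is obtained from a Thom class by extension of scalars along $\varphi$.
Hence $e_r \doteq \varphi(e_{r-1})$, and $e_r \doteq d_rt$ by induction.
The last statement follows, since $\A$ is a domain.
\end{proof}

\begin{prop}\label{integers}For $r \geqslant 1$, the following composite
is equivariantly null:
$$L_r \xrightarrow{c_r} L_{r-1} \to
\tau_{<2p^r}(T(\Z)/p) \otimes L_{r-1}.$$
\end{prop}

\begin{proof}We first show that $T(\Z)/p \to T(\cO)/p$ is injective on
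homotopy groups of even degree, by an argument of Krause and
Nikolaus~\cite{kn}. Since $\Z \to \Fp$ factors through $\cO$, it suffices
to prove this for the map $P = T(\Z) \otimes_{\Z} \Fp \to T(\Fp)$. We have
$\Fp = \Z \otimes_{\Sph[z]} \Sph$, where $z$ maps to $p$ and to $0$, and
hence
$$T(\Fp) \simeq T(\Z) \otimes_{\HH(\Z[z])} \Z \simeq
P \otimes_{\Omega} \Z, \qquad \Omega = \HH(\Z[z]) \otimes_{\Z[z]} \Z.$$
The fiber of $\Omega \to \Z$ is $\Sigma\Z$. So the fiber of $P \to T(\Fp)$
is $\Sigma T(\Fp)$, whose homotopy groups lie in odd degrees.

Let $\Lambda = L_{r-1} \otimes L_r^{-1}$, let
$Z = T(\Z)/p \otimes \Lambda$, and let $Z' = T(\cO)/p \otimes \Lambda$. We
compare the exact sequence
$$H^k(B\T,\pi_kZ) \to \pi_0(\tau_{\leqslant k}Z)^{h\T} \to
\pi_0(\tau_{<k}Z)^{h\T}$$
with the same sequence for $Z'$. The map of left-hand terms is injective
by the above, both terms being zero for $k$ odd. In the sequence for
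$Z'$, the left-hand map is injective, because $Z'$ is even and so
$\pi_1(\tau_{<k}Z')^{h\T} = 0$. By induction on $k$, the map
$\pi_0(\tau_{<k}Z)^{h\T} \to \pi_0(\tau_{<k}Z')^{h\T}$ is injective for all
$k$. By Lemma~\ref{euler}, the image of $c_r \in \pi_0\Lambda^{h\T}$ in
$\pi_0(Z')^{h\T} \cong \A/p$ is a multiple of
$\varphi^r(\xi) \equiv u^{p^r}t^{p^r}$. It therefore lifts along the
equivariant map $u^{p^r} \colon \Sigma^{2p^r}Z' \to Z'$, and hence vanishes
in $\pi_0(\tau_{<2p^r}Z')^{h\T}$.
\end{proof}

The identity of $\Sph/2$ has order four, and this is the source of the
difference between $v$ and $\bar{v}$. We put $M = \Sph/p$, if $p$ is odd,
and $M = \Sph/2 \otimes C\eta$, if $p = 2$, where $C\eta$ is the cone of
the Hopf map.

\begin{cor}\label{lift}Let $H_r = \tau_{\geqslant 2p^r}(T(\Z) \otimes M)$,
where $r \geqslant 1$. The map
$M \otimes L_r \to T(\Z) \otimes M \otimes L_{r-1}$ given by $c_r$ and the
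unit lifts equivariantly to $H_r \otimes L_{r-1}$.
\end{cor}

\begin{proof}We claim that multiplication by $p$ on $T(\Z) \otimes M$ is
equivariantly null. For $p$ odd, it is already null on $M$. Let $p = 2$.
Multiplication by $2$ on $\Sph/2$ is $i \eta j$, where $i$ and $j$ are the
inclusion of the bottom cell and the projection onto the top cell. So on
$M$ it is $(i \otimes C\eta)(\eta \otimes C\eta)(j \otimes C\eta)$. The
middle map is null on the bottom cell, and $\pi_3(C\eta)$ is generated by
$\nu$ on the bottom cell, so the middle map factors through
$\nu \colon \Sigma^3\Sph \to \Sph$. Now $24\nu = 0$ and
$K_3(\Z) = \Z/48$ by~\cite{ls}, so $\nu$ is divisible by $2$ in $K_3(\Z)$,
and hence in $\pi_3T(\Z)^{h\T}$. As $2i = 0$, the claim follows.

Let $T'$ be the fiber of $T(\Z) \to \tau_{<2p^r}(T(\Z)/p)$. By
Prop.~\ref{integers}, the map in the statement lifts to
$T' \otimes M \otimes L_{r-1}$, so it suffices to show that
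$$T' \otimes M \to \tau_{<2p^r}(T(\Z) \otimes M)$$
is null. Multiplication by $p$ on $T(\Z)$ lifts to a map $T(\Z) \to T'$
with cofiber $\tau_{\geqslant 2p^r}(T(\Z)/p)$. By the claim, the displayed
map is null on $T(\Z) \otimes M$. It therefore factors through a
$2p^r$-connective object, and so is null.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{tower}]Let $s \geqslant r$. By
Cor.~\ref{lift} and the action of $T(\Z)$ on $X$, the map
$c_s \colon (X \otimes M)_s \to (X \otimes M)_{s-1}$ factors naturally
through
$$Y(X) = X \otimes H_s \otimes L_{s-1}.$$
By Lemma~\ref{factor}, applied to $X \otimes M$, this is an exact functor
to cyclotomic spectra, and
$E^{s+1}(X) \otimes M \to E^s(X) \otimes M$ factors naturally through
$\TC(Y(X))$. Since $Y(X)$ is $(2p^s-2)$-connective, $\TC(Y(X))$ is
$(2p^s-3)$-connective. It is $(2p^s-1)$-connective if $X$ is
$2$-connective. The same is true if the Frobenius of $X$ is null, for then
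so are $\psi_s$ and the Frobenius of $Y(X)$. By exactness, it is true for
all nil objects. For $T(\Fp)$-modules, we use $M = \Sph/p$ for all $p$. By
Lemma~\ref{euler}, the map $T(\Fp) \otimes c_s$ is divisible by $p$, and
$p$ is null on the equivariant $T(\Fp)$-module $T(\Fp)/p$, since
$\pi_1T(\Fp)^{h\T} = 0$. So here we can take $Y(X) = 0$. In all three
cases, $\TC(Y(X))$ is $b$-connective.

We now argue in the stable $\infty$-category of spectrum-valued functors
of $X$, with its objectwise $t$-structure. Let $Z$ be a functor with
homotopy groups in degrees less than $b$. We say that a finite spectrum
$G$ has length at most $l$ if, for all $s \geqslant r$, every map
$E^s \otimes G \to Z$ becomes null on $E^{s+l} \otimes G$. We have shown
that $\Sigma^kM$ has length at most one, for $k \geqslant 0$. The length
does not increase on passing to a retract, and it is subadditive in a
cofiber sequence $G' \to G \to G''$. Indeed, once a map has become null on
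$G'$, it factors through $G''$. If $M = \Sph/p$, it follows that
$\Sph/p^v$ has length at most $v$, as desired.

Suppose that $p = 2$ and $M = \Sph/2 \otimes C\eta$. The spectrum
$\Sph/2 \otimes C(\eta^3)$ is an extension of $M$, $\Sigma M$, and
$\Sigma^2M$, and it has $\Sph/2$ as a retract, since $\eta^3 = 12\nu$ is
null on $\Sph/2$. So $\Sph/2$ has length at most three. Let
$G = \Sph/2^v$ with $v \geqslant 2$, and let $g \colon E^s \otimes G \to Z$
be a map. Since $2\eta = 0$, the map $2g$ extends over
$E^s \otimes G \otimes C\eta$, and $G \otimes C\eta$ has length at most
$v$. Hence, the restriction of $g$ to $E^{s+v} \otimes G$ is annihilated by
$2$ and extends over $E^{s+v} \otimes G/2$. But
$G/2 \simeq \Sph/2 \oplus \Sigma\Sph/2$ has length at most three, and so
$G$ has length at most $v+3$.
\end{proof}

\begin{cor}\label{split}In each of the cases of Thm.~\ref{tower}, let
$n = r + \bar{v}$ and $q < b$, with $\bar{v}$ replaced by $v$ in the last
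case. Then $\pi_q(\TC(X)/p^v) \to \pi_q(\TC^n(X)/p^v)$ is a naturally split
injection, and its image is the image of $\pi_q(\TC^m(X)/p^v)$, for every
$m \geqslant n + \bar{v}$.
\end{cor}

\begin{proof}The map $E^n(X)/p^v \to \tau_{<b}(\TC(X)/p^v)$ factors
through the composite in Thm.~\ref{tower}, so it is naturally null. Hence
$\TC(X)/p^v \to \tau_{<b}(\TC(X)/p^v)$ extends naturally over
$\TC^n(X)/p^v$, and this gives the retraction. The theorem with $n$ in
place of $r$ shows that $E^m(X)/p^v \to E^n(X)/p^v$ is zero on
$\pi_{q-1}$. So the image of $\pi_q(\TC^m(X)/p^v)$ has zero boundary in
$\pi_{q-1}(E^n(X)/p^v)$, and therefore is contained in the image of
$\pi_q(\TC(X)/p^v)$. The other inclusion is clear.
\end{proof}

\section{Truncated polynomial algebras}\label{examplesection}

Let $S_{\infty} = \cO[x^{1/p^{\infty}}]$, and let $S_a = S_{\infty}/(x^a)$,
for $a \in \Z[1/p]$ positive. If $1/2 \leqslant a < 1$, then the kernel
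$I_a$ of the projection $\pr \colon S_1 \to S_a$ has square zero. This
section is concerned with the following non-injectivity result.

\begin{thm}\label{examples}Let $p$ be a prime, let
$n \geqslant v \geqslant 1$, and put
$$i_0 = p^{n-v} - 1, \qquad \rho = p + p^2 + \dots + p^{n-v}.$$
The map $\pi_{2i-1}(\TC(X)/p^v) \to \pi_{2i-1}(\TC^n(X)/p^v)$ is not
injective in each of the following cases:

(i) $X = T(S_{\infty})$ and $i = i_0$.

(ii) $X = T(S_1,I_a)$, for some $1/2 \leqslant a < 1$, and $i = 2\rho + 2$.

(iii) $X = T(S_1,I_a)$ with $a = 1 - 1/p$, the integer $n$ is large, and
$i$ is a suitable integer of size $p^{n-v}(1 + O(\log n/n))$. Here the
constants depend on $p$ and $v$.
\end{thm}

The calculations proceed weight by weight, as in Sulyma's
treatment~\cite{sulyma}, after Mathew, of truncated polynomial algebras
over perfect fields. Throughout the section, we put $r = n-1$ and
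$\Ab = \A/p^v$.

Let $S = S_a$ with $a \leqslant \infty$. The cofiber of $u$ on $T(S)$ is
$\HH(S/\cO)$ by~\cite[Thm.~6.7]{bms}. Its homotopy ring is $S_p^{\wedge}$,
if $a = \infty$, and a divided power algebra over $S_p^{\wedge}$ on a class
of degree two, otherwise. Hence, $T_*(S)$ is even and $p$-torsion free,
and $u$ is injective on $T_*(S)/p$. So $D(S) = \TP_0(S)$ has a complete
filtration by ideals $N^i(S)$ with $N^i(S)/N^{i+1}(S) = T_{2i}(S)$, and
$\can$ identifies $\TC_{2i}^-(S)$ with
$N^i(S)t^{-i} \subset D(S)t^{-i} = \TP_{2i}(S)$. Since $\xi$ acts as $u$ on
the associated graded ring, $(p,\xi)$ is a regular sequence on $D(S)$.
Every non-zero element of $\A/p$ divides a power of $\xi$. Therefore,
every element of $\A \smallsetminus p\A$ is a non-zero-divisor on $D(S)$,
and likewise on $\Ab$.

The Frobenius in degree $2i \geqslant 0$ is a map
$\varphi_i \colon N^i(S) \to D(S)$ with
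$\varphi_i \doteq \varphi/\varphi(\xi)^i$. By Lemma~\ref{euler}, the map
$L_r \to \Sph$ identifies the homotopy groups in degree $2i$ of
$(T(S) \otimes L_r)^{h\T}$ and $(T(S) \otimes L_r)^{t\T}$ with
$d_rN^{i+1}(S)t^{-i}$ and $d_rD(S)t^{-i}$. Omitting $S$ from the notation,
we obtain from Lemma~\ref{fiber} that
\begin{equation}\label{cokernels}
\begin{aligned}
\pi_{2i-1}(E^n/p^v) & = d_rD/(p^vd_rD + (1-\varphi_i)(d_rN^{i+1})), \\
\pi_{2i-1}(\TC/p^v) & = D/(p^vD + (1-\varphi_i)(N^i)),
\end{aligned}
\end{equation}
and the map from the first group to the second is induced by the
inclusion.

In the following, the weight $w$ ranges over the non-negative elements of
$\Z[1/p]$. Since the $p$-completion of $S_{\infty}$ is perfectoid,
$D(S_{\infty})$ is the $(p,\xi)$-completion of $\bigoplus \A x^w$, with
$\varphi(x^w) = x^{pw}$ and $N^i(S_{\infty}) = \xi^iD(S_{\infty})$. We put
$[k] = (\varepsilon^k-1)/\mu$ and $[k]! = [1][2] \cdots [k]$. According to
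Bhatt and Scholze~\cite[Sect.~12.2, Thm.~13.1]{bs}, the ring $D(S_1)$ is
the completion of
$$\bigoplus \A\gamma_w, \qquad \gamma_w = x^w/[\lfloor w \rfloor]!,$$
with respect to $(p,\xi)$ and the filtration, and $N^i(S_1)$ is the
completion of the sum of the submodules
$\xi^{\max\{0,i-\lfloor w \rfloor\}}\A\gamma_w$. Thus $D(S_1)$ consists of
the series $\sum b_w\gamma_w$ such that $b_w$ tends $(p,\xi)$-adically to
zero on every bounded set of weights. Since $[k]$ is a unit for $k$ prime
to $p$, and since $[pk] = \varphi(\xi)\varphi([k])$, we have
\begin{equation}\label{frobenius}
\varphi(\gamma_w) \doteq \varphi(\xi)^{\lfloor w \rfloor}\gamma_{pw}.
\end{equation}

\begin{lem}\label{leading}In $\Ab$, we have $d_r = \mu^{i_0}g$, where $g$
has non-zero augmentation in $\Z/p^v$. Moreover,
$d_r \notin \xi^{\rho+1}\Ab$.
\end{lem}

\begin{proof}We have $d_r = \sum_{j=1}^{p^r}\binom{p^r}{j}\mu^{j-1}$, and
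the $j$th coefficient has $p$-adic valuation $r - v_p(j)$. This is at least
$v$, for $j < p^{n-v}$, and is $v-1$, for $j = p^{n-v}$. The first statement
follows. Next, for $k \geqslant 1$, we can write
$\varphi^k(\xi) = \xi^{p^k} + p\epsilon_k$, and the augmentation shows that
$\epsilon_k$ is a unit. We expand the product over
$1 \leqslant k \leqslant r$. A term which is non-zero in $\Ab$ contains at
least $r - v + 1 = n - v$ of the factors $\xi^{p^k}$. One such term is a
unit times $p^{v-1}\xi^{\rho}$, and the others are divisible by
$\xi^{\rho+1}$. Finally, $p^{v-1} \neq 0$ in $\Ab/\xi = \cO/p^v$.
\end{proof}

\begin{lem}\label{recursion}Let $w > 0$ be a weight, let
$w_k = \lfloor p^kw \rfloor$, and let $\kappa \geqslant 0$ be such that
$w_{\kappa} \leqslant i$. If the class of $d_r\gamma_w$ in
$\pi_{2i-1}(\TC(S_1)/p^v)$ is zero, then there are elements $y_k \in \Ab$
with
$$\xi^{i-w_0}y_0 = d_r, \qquad \xi^{i-w_k}y_k \doteq \varphi(y_{k-1})
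\quad (1 \leqslant k \leqslant \kappa).$$
In particular, $\prod_{k=0}^{\kappa}\varphi^{-k}(\xi)^{i-w_k}$ divides $d_r$
in $\Ab$. If the class of $d_rx$ in $\pi_{2i-1}(\TC(S_{\infty})/p^v)$ is
zero, then the same equations, with every $w_k$ replaced by $0$, have a
solution $(y_k)_{k \geqslant 0}$ that tends to zero.
\end{lem}

\begin{proof}Suppose that $d_r\gamma_w \equiv (1-\varphi_i)(z)$ modulo
$p^v$, with $z \in N^i(S_1)$. For every integer $k \leqslant \kappa$, we
write the coefficient of $z$ in weight $p^kw$ as $\xi^{i-w_k}y_k$.
By~(\ref{frobenius}), there are units $\epsilon_k$ such that
$\xi^{i-w_k}y_k - \epsilon_k\varphi(y_{k-1}) \in \Ab$ is equal to $d_r$, for
$k = 0$, and to zero, otherwise. So it suffices to show that $y_{-1} = 0$
in $\Ab$. The topology of $\Ab$ is the $\mu_1$-adic one, it is separated,
and $y_k$ tends to zero as $k \to -\infty$. Let $e \geqslant i$ and $k < 0$.
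If $\mu_1^e$ divides $y_{k-1}$, then $\varphi(\mu_1)^e = \xi^e\mu_1^e$
divides $\xi^{i-w_k}y_k$, and so $\mu_1^e$ divides $y_k$. It follows that
$\mu_1^e$ divides $y_{-1}$ for all $e$, as desired. The proof for
$S_{\infty}$ is the same, and there $y_k$ also tends to zero as
$k \to \infty$.
\end{proof}

\begin{lem}\label{relative}Let $a < 1$, let $j$ be a positive integer, and
put
$$w = aj, \qquad h = [j]!/[\lfloor w \rfloor]!, \qquad
l = \max\{0,i+1-j\}.$$
If $h \in (p^v,\mu^l)$, then the class of $d_r\gamma_w$ in
$\pi_{2i-1}(\TC(S_1)/p^v)$ is the image of an element of the kernel of
$$\pi_{2i-1}(\TC(S_1,I_a)/p^v) \to \pi_{2i-1}(\TC^n(S_1,I_a)/p^v).$$
\end{lem}

\begin{proof}It suffices to show that the class of $d_r\gamma_w$ in
$\pi_{2i-1}(E^n(S_1)/p^v)$ is annihilated by $\pr$, for then it lifts to
$\pi_{2i-1}(E^n(S_1,I_a)/p^v)$. Let $\sigma \colon S_1 \to S_a$ be the
$\cO$-algebra map that multiplies the exponents of $x$ by $a$. In $D(S_a)$,
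we have
$$[\lfloor w \rfloor]!\,\pr(\gamma_w) = x^w = [j]!\,\sigma(\gamma_j),$$
and hence $\pr(\gamma_w) = \sigma(h\gamma_j)$. So it is enough to prove
that, for $b \in \A$, the class of $z = d_r\mu^lb\gamma_j$ in
$\pi_{2i-1}(E^n(S_1)/p^v)$ is zero. We have
$\varphi(\mu) = \varphi(\xi)\mu$ and $\varphi(\xi)\varphi(d_k) = d_{k+1}$,
and $l + j - i \geqslant 1$. By~(\ref{frobenius}) and induction on $k$,
$$\varphi_i^k(z) \in d_{r+k}\mu^l\A\gamma_{p^kj} \subset d_rN^{i+1}(S_1).$$
The series $\sum_{k \geqslant 0}\varphi_i^k(z)$ defines an element of
$d_rN^{i+1}(S_1)$, and $1 - \varphi_i$ takes it to $z$. We conclude
by~(\ref{cokernels}).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{examples}](i) By~(\ref{cokernels}), the
class of $d_rx$ in $\pi_{2i-1}(\TC(S_{\infty})/p^v)$ maps to zero in
$\TC^n$. Suppose that it is zero. Lemmas~\ref{leading}
and~\ref{recursion} give $y_0 = \mu_1^ig$ and, inductively,
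$y_k \doteq \mu_1^i\varphi^k(g)$. The augmentation shows that $\mu_1$ does
not divide $\varphi^k(g)$. So $y_k$ does not tend to zero, which is a
contradiction.

(ii) We take $j = i + 1 = 2\rho + 3$ and choose $a \geqslant 1/2$ in
$\Z[1/p]$ so close to $1/2$ that $\lfloor aj \rfloor = \rho + 1$. Then
Lemma~\ref{relative} applies, since $l = 0$. If the class of $d_r\gamma_w$
were zero, then Lemma~\ref{recursion} with $\kappa = 0$ would show that
$\xi^{\rho+1}$ divides $d_r$ in $\Ab$, contrary to Lemma~\ref{leading}.

(iii) Let $s \geqslant 2$ be the least integer with
$(s-v+1)(p-1)p^{s-2} \geqslant 2p^{n-v}$, and let $j = p^s$, so that
$w = (p-1)p^{s-1}$. As $n$ tends to infinity, $s/n$ tends to $1$, and $w$
lies between two positive constant multiples of $p^n/n$. For $n$ large, we
let $\kappa \geqslant 0$ be maximal with $p^{\kappa}w \leqslant i_0$, and we
put
$$i = i_0 + 1 + w + v(\kappa+2)w.$$
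Then $\kappa = O(\log n)$, so $i$ has the stated size, and we may assume
that $i \leqslant 2i_0$.

We check the hypothesis of Lemma~\ref{relative}. Since
$[k] \doteq d_{v_p(k)}$, counting the multiples of each power of $p$ in the
interval $(p^s - p^{s-1},p^s]$ gives
$$h \doteq \varphi^s(\xi) \prod_{k=1}^{s-1}\varphi^k(\xi)^{p^{s-1-k}}.$$
As $\varphi^k(\xi) \equiv \mu^{(p-1)p^{k-1}}$ modulo $p$, each of these $s$
factors lies in $(p,\mu^{w/p})$. Hence
$h \in (p^v,\mu^{(s-v+1)w/p})$, and the exponent is at least
$2p^{n-v} \geqslant l$.

It remains to show that the class of $d_r\gamma_w$ is non-zero. If it is
zero, then by Lemma~\ref{recursion}, the element $d_r = \mu^{i_0}g$ is
divisible in $\Ab$ by
$$\prod_{k=0}^{\kappa}(\mu_k/\mu_{k+1})^{i-w_k} = \mu^{i-w}/e, \qquad
e = \mu_{\kappa+1}^{i-w_{\kappa}}\prod_{k=1}^{\kappa}\mu_k^{w_k-w_{k-1}},$$
where $w_k = p^kw$. We normalize the valuation of $\A/p$ such that $\mu_k$
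has valuation $p^{-k}$. Then $e$ has valuation at most
$i/p^{\kappa+1} + \kappa w \leqslant (\kappa+2)w$. Hence
$\mu^{(\kappa+2)w} \in (p,e)$, and so $e$ divides $\mu^{v(\kappa+2)w}$ in
$\Ab$. We find that
$$eg \in \mu^{i-w-i_0}\Ab = \mu^{1+v(\kappa+2)w}\Ab \subset \mu e\Ab.$$
Since $e$ is a non-zero-divisor, $\mu$ divides $g$. This contradicts
Lemma~\ref{leading}.
\end{proof}

\section{Proof of Theorems~\ref{main}, \ref{sharp},
and~\ref{rings}}\label{proofsection}

We need three lemmas in order to apply the preceding results to triples.

\begin{lem}\label{nil}For every triple, $T(A,B,I)$ is a nil object of
$\mathcal{M}$.
\end{lem}

\begin{proof}We use the main theorem of Land and
Tamme~\cite[Sect.~1]{lt} in its $\Z$-linear form. It provides an
$\mathbb{E}_1$-$\Z$-algebra $Q$, whose underlying spectrum is the derived
tensor product $A/I \otimes_A B$, together with a factorization of the maps
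from $A/I$ and $B$ to $B/I$ through $Q$, such that every localizing
invariant takes the square formed by $A$, $B$, $A/I$, and $Q$ to a
cartesian square. Here $Q$ is connective with $\pi_0Q = B/I$. It follows
that $\Sigma T(A,B,I)$ is the fiber of $T(Q) \to T(\pi_0Q)$, as a cyclotomic
$T(\Z)$-module.

By~\cite[Appendix~A]{ammn}, the filtration of $Q$ by its connective covers
$\tau_{\geqslant j}Q$ induces a filtration $\Fil^j$ of $T(Q)$ by cyclotomic
$T(\Z)$-modules with $\gr^0 = T(\pi_0Q)$, and the Frobenius refines to a
filtered map $\Fil^j \to (\Fil^{pj})^{tC_p}$. The spectrum $\Fil^j$ is
$j$-connective, as one sees from the cyclic bar construction. For
$j \geqslant 1$, we have $pj \geqslant j+1$, and so the Frobenius of $\gr^j$
is null. Now $T(A,B,I) \simeq \Sigma^{-1}\Fil^1$ is an extension of
$\Sigma^{-1}\gr^1$, $\Sigma^{-1}\gr^2$, and $\Sigma^{-1}\Fil^3$.
\end{proof}

The next construction is a form of the Magnus embedding;
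compare~\cite{lewin}. For split extensions, it goes back to Swan's
counterexample to excision~\cite{swan}.

\begin{lem}\label{squarezero}Let $I \subset A$ be a two-sided ideal of
square zero such that $A \to A/I$ has an additive section. Then there is a
triple $(A,B,I)$ for which the map of cyclotomic spectra
$T(A,B,I) \to T(A,I)$ is an equivalence.
\end{lem}

\begin{proof}Let $S = A/I$, let $s$ be the section, and make
$P = \operatorname{Hom}_{\Z}(S,I)$ an $S$-bimodule by
$(a\phi b)(z) = a\phi(bz)$. The formula
$\delta(a)(z) = as(z) - s(\bar{a}z)$ defines a derivation
$\delta \colon A \to P$. For $a \in I$, we have $\delta(a)(z) = az$, so the
restriction of $\delta$ to $I$ is an injective map of bimodules. Hence, the
ring homomorphism
$$A \to B = \begin{pmatrix} S & P \\ 0 & S \end{pmatrix}, \qquad
a \mapsto \begin{pmatrix} \bar{a} & \delta(a) \\ 0 & \bar{a} \end{pmatrix},$$
carries $I$ isomorphically onto an ideal. Both $B$ and $B/I$ are triangular
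matrix rings with diagonal $S \times S$, and $T$ takes the projection of
such a ring onto its diagonal to an equivalence. So $T(B,I)$ is zero.
\end{proof}

\begin{lem}\label{shift}The cyclotomic spectrum $\Sigma T(A)$ is a natural
retract of $T(A[y^{\pm1}])$. Hence, $\Sigma T(A,B,I)$ is a retract of
$T(A[y^{\pm1}],B[y^{\pm1}],I[y^{\pm1}])$.
\end{lem}

\begin{proof}We have $T(A[y^{\pm1}]) \simeq T(A) \otimes T(\Sph[y^{\pm1}])$.
The second factor is the suspension spectrum of the free loop space of the
circle, and its Frobenius is induced by the $p$-fold iteration of
loops~\cite[Lemma~IV.3.1]{ns}. This preserves the decomposition into loops
of degree zero and loops of non-zero degree. The first summand is
equivalent to that of the constant loops, which is
$\Sph \oplus \Sigma\Sph$ with the trivial cyclotomic structure.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]By~\cite[Thm.~1]{gh}, the
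cyclotomic trace identifies the map $(*)$ with the map
$\pi_q(\TC(X)/p^v) \to \pi_q(\TC^n(X)/p^v)$, where $X = T(A,B,I)$. By
Lemma~\ref{nil}, we can apply Cor.~\ref{split} with
$b = 2p^{n-\bar{v}} - 1$. If $A$ is an $\Fp$-algebra, then so is $B$, and
$X$ is a $T(\Fp)$-module. The last case of Cor.~\ref{split} then applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{sharp}]By Lemma~\ref{shift}, an example
in one degree gives examples in all higher degrees. The projection
$S_1 \to S_a$ has an additive section, so (ii) and (iii) follow from
Thm.~\ref{examples} and Lemma~\ref{squarezero}.

To prove (i), we may assume that $q = 0$. Let $A = \Z[y]/(y^2)$ and
$I = (y)$, and choose $B$ by Lemma~\ref{squarezero}. The group
$K_0(A,B,I,\Z/p^v)$ is zero by~\cite[Thm.~XII.8.3]{bass}, so we must show
that $R^{m-n}$ is non-zero. By~\cite[Thm.~3.3]{hm}, the group
$\TR_0^m(A,I)$ is the $p$-completion of the group of Witt vectors $W_m(I)$,
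which is free on the elements $V^k[y]$, $0 \leqslant k < m$. Since
$F[y] = 0$ and $FV = p$, the elements
$$z_m = \sum_{0 \leqslant k < m} p^{m-1-k}V^k[y]$$
satisfy $R(z_m) = F(z_m) = pz_{m-1}$. So $z_m$ lifts to $\TC_0^m(A,I)$. The
image of the lift in $\pi_0(\TR^n(A,I)/p^v) = W_n(I)/p^v$ is $p^{m-n}z_n$,
and this is non-zero for $m - n < v$.
\end{proof}

We justify the statements made after Thm.~\ref{sharp}. Let $p$ be odd, let
$q \geqslant 3$, and let $\ell = \lceil \log_p(q/2+1) \rceil$, so that
$2p^{\ell-1} - 1 \leqslant q \leqslant 2p^{\ell} - 2$. The level $v + \ell$
suffices by Thm.~\ref{main}. If $\ell = 1$, then the level $v$ does not
suffice, by Thm.~\ref{sharp}(ii). If $\ell \geqslant 2$, then the level
$v + \ell - 2$ does not suffice, since
$4(p + \dots + p^{\ell-2}) + 3 \leqslant 2p^{\ell-1} - 3$. Finally, by
Thm.~\ref{sharp}(iii), the level $v + \ell - 1$ suffices for at most
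$O(p^{\ell}\log\ell/\ell)$ of the degrees $q$ with a given value of $\ell$.
These degrees form a set of density zero.

\begin{proof}[Proof of Thm.~\ref{rings}]Suppose that the two inequalities
hold. Since $q \geqslant 0$, we have $n > v$, and the map is an isomorphism
by Cor.~\ref{split}, applied to $X = T(A)$ with $b = 2p^{n-v} - 3$.

Conversely, if $m < n+v$, then the map is not surjective for $q = 0$ and
$A = \Z[y]/(y^2)$. This follows from the proof of Thm.~\ref{sharp}(i),
since $T(A,I)$ is a retract of $T(A)$. If $n \geqslant v$, then the map is
not injective for $q = 2p^{n-v} - 3$ and $A = S_{\infty}$, by
Thm.~\ref{examples}(i). The case $n = v$ shows that, for $n < v$, it is not
injective for $q = -1$. In each case, Lemma~\ref{shift} gives examples in
all higher degrees.
\end{proof}

\end{document}
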